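\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\def\cI{\mathcal{I}}
\def\P{\mathsf P}
\def\E{\mathsf E}
\def\R{\mathbb{R}}
\def\ud{\mathrm{d}}
\def\e{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Continuity of optimal stopping boundaries]{Continuity and strict monotonicity of optimal stopping boundaries with finite-time horizon: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of De Angelis' theorem on the continuity and strict monotonicity of the optimal boundary in time-homogeneous stopping problems for one-dimensional diffusions on a finite horizon. The argument compares the value function with its shift in time and uses a gambler's ruin estimate twice. The value function is never differentiated and no PDE theory is used. As a result, the diffusion coefficient and the discount rate need only be continuous, and no bound on the transition density is required.
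\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the optimal stopping of a one-dimensional diffusion before a fixed time $T$, when the diffusion coefficient $\sigma$, the discount rate $r$ and the gain function $g$ do not depend on time. The value function $v$ is then non-increasing in time, and the stopping set is the epigraph $\{t\ge c(x)\}$ of a function of the state. A jump of $x\mapsto c(x)$ is a flat stretch of the boundary $t\mapsto b(t)$ in the usual parametrisation. Continuity of $c$ therefore amounts to strict monotonicity of $b$.

De Angelis \cite[Thm.~5.2 and Cor.~5.5]{DeA22} proved that $c$ is continuous on intervals where waiting has a strictly positive cost. He assumes that $v$ is continuous, that $\sigma,r,g$ are locally $C^{1,\alpha}$, and that the transition density satisfies an integral bound. His proof first establishes the probabilistic regularity of the boundary, then the continuity of $\partial_tv$, and then, by means of stochastic flows, the continuity of $\partial_xv$. It concludes by differentiating the PDE for $v$ and applying It\^o's formula along a reflected diffusion, with test functions to control $\partial_{tx}v$.

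We show that these steps can all be avoided. Suppose that $c$ jumps up immediately to the right of $x_0$, and look at $v-g$ at distance $\eps$ from the resulting vertical segment. An increment $v(t,\cdot)-v(t+h,\cdot)$, with $h$ \emph{fixed}, lies below $v-g$ and is a positive supermartingale next to the segment. By gambler's ruin it is at least of order $\eps$. On the other hand, gambler's ruin on $(x_0-\eps,x_0+\eps)$ shows that $v-g$ is $o(\eps)$, because stopping at $x_0$ is optimal. This contradiction gives Theorem \ref{thm:main}, which contains \cite[Thm.~5.2]{DeA22}. The bound on the density and the H\"older conditions disappear, and $g$ has to be differentiable only at the point under study. The differentiability of $v$, which is of independent interest in \cite{DeA22}, is neither used nor reproved here.

The ingredients have a history. Setting Hopf's lemma against smooth fit is the classical analytic route, as \cite{DeA22} points out, and replacing a derivative by a finite difference is a standard device. The proof of smooth fit by exit from a small symmetric interval can be found in \cite[Sec.~9.1]{PS} and \cite{Pe07} (see \cite{Sa10} for discounted problems). De Angelis and Lamberton \cite[Sec.~2.1]{DL24} use exit and survival probabilities to bound $|\partial_tv|$ from above near the boundary, whereas we need a lower bound. Our Lemma \ref{lem:pos} is a finite-difference version of \cite[Lemma 5.3]{DeA22}, and Lemma \ref{lem:qc} repeats a short argument from \cite[Prop.~4.4]{DeA22}. Step 1 in the proof of Corollary \ref{cor:mon} gives a fact obtained with test functions in \cite{DeA15} and \cite[Rem.~4.5]{DeA22}. Our contribution is to run the whole argument on $v$ itself, with a single elementary estimate. All the lemmas are proved below, using only textbook stochastic calculus and the martingale property of $v$.

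Section \ref{sec:set} contains the setting and the gambler's ruin estimate. Section \ref{sec:inc} deals with the time increments of $v$. In Section \ref{sec:cont} we prove the theorem and deduce strict monotonicity.

\section{Setting}\label{sec:set}

\subsection{The underlying process and the gain function}
The framework is that of \cite{DeA22}. Let $\cI\subseteq\R$ be an open interval, let $\sigma:\cI\to(0,\infty)$ and $r:\cI\to[0,\infty)$ be continuous, and let $g:\cI\to\R$ be a difference of two convex functions. We suppose that
\[
\ud X_s=\sigma(X_s)\,\ud B_s,\qquad X_0=x\quad\text{under $\P_x$},
\]
has a unique strong solution, which is strong Markov and never leaves $\cI$. Here $B$ is a Brownian motion. Fix $T\in(0,\infty)$, set $D_s=\exp(-\int_0^sr(X_q)\,\ud q)$, and suppose that $\E_x[\sup_{s\le T}D_s|g(X_s)|]$ is locally bounded in $x$. The value function is
\[
v(t,x)=\sup_{0\le\tau\le T-t}\E_x\big[D_\tau g(X_\tau)\big],\qquad(t,x)\in[0,T]\times\cI,
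\]
where $\tau$ ranges over stopping times. The following hypothesis of \cite[Thm.~5.2]{DeA22} is in force throughout.

\begin{assumption}
The function $v$ is continuous on $[0,T]\times\cI$.
\end{assumption}

The letter $J$ always denotes a non-empty bounded open interval with $\overline J\subset\cI$. Its length is $|J|$, and $\tau_J=\inf\{s\ge0:X_s\notin J\}$. For a compact $K\subset\cI$ we write $\underline\sigma_K=\min_K\sigma$, $\overline\sigma_K=\max_K\sigma$ and $\overline r_K=\max_Kr$.

Let $L^z$ be the semimartingale local time of $X$ at $z$, and define
\[
\mu(\ud z)=g''(\ud z)-2\sigma^{-2}(z)r(z)g(z)\,\ud z,\qquad A_s=\tfrac12\int_\cI L^z_s\,\mu(\ud z).
\]
We say that $\mu\le0$ on a set if the positive part of $\mu$ vanishes there. The It\^o--Tanaka and occupation times formulae \cite[Ch.~VI.1]{RY} give $\ud(D_sg(X_s))=D_sg'_-(X_s)\,\ud X_s+D_s\,\ud A_s$. If $\mu\le0$ on $\overline J$, then $A$ is non-increasing on $[0,\tau_J]$. In that case, for $x\in J$ and any bounded stopping time $\rho\le\tau_J$,
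\begin{equation}\label{eq:IT}
\E_x\big[D_\rho g(X_\rho)\big]=g(x)+\E_x\Big[\int_0^\rho D_s\,\ud A_s\Big]\le g(x).
\end{equation}

\subsection{The value function and the boundary}
Set $u=v-g\ge0$. Shortening the horizon removes stopping times, so $t\mapsto u(t,x)$ is non-increasing, and $u(T,x)=0$. The optimal boundary
\[
c(x)=\min\{t\in[0,T]:u(t,x)=0\}
\]
thus satisfies $u(t,x)>0\iff t<c(x)$. It is lower semi-continuous because $u$ is continuous.

Let $\tau_*^t=\inf\{s\ge0:t+s\ge c(X_s)\}\le T-t$. By the general theory of optimal stopping \cite[Ch.~I, Sec.~2]{PS}, $\tau_*^t$ is optimal for $v(t,x)$, and every stopping time $\rho\le T-t$ satisfies
\begin{equation}\label{eq:mart}
v(t,x)\ge\E_x\big[D_\rho v(t+\rho,X_\rho)\big],\qquad\text{with equality if $\rho\le\tau_*^t$.}
\end{equation}

\subsection{Exit from an interval}
Part (ii) of the next lemma says that a deadline costs at most half of the gambler's ruin probability when the interval is short.

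\begin{lemma}\label{lem:ruin}
Let $K\subset\cI$ be compact and let $x\in J=(\alpha,\beta)\subset K$.
\begin{itemize}
\item[(i)] We have $\E_x[\tau_J]\le|J|(x-\alpha)/\underline\sigma_K^2$, and $\P_x(\tau_J>s)>0$ for every $s>0$.
\item[(ii)] Suppose $2|J|^2\le\underline\sigma_K^2h$, and set $\rho=\tau_J\wedge h$ and $\gamma=\frac12\e^{-\overline r_Kh}$. For any continuous $f\ge0$ on $[t,t+h]\times\overline J$,
\[
\E_x\big[D_\rho f(t+\rho,X_\rho)\big]\ge\gamma\,\frac{x-\alpha}{|J|}\,\min_{s\in[t,t+h]}f(s,\beta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Optional stopping of the local martingale $(X-\alpha)(\beta-X)+\langle X\rangle$ gives $\underline\sigma_K^2\E_x[\tau_J]\le(x-\alpha)(\beta-x)$, and hence the first claim. By the Dambis--Dubins--Schwarz theorem, $X=x+W_{\langle X\rangle}$ for a Brownian motion $W$. With positive probability $x+W$ stays in $J$ during $[0,\overline\sigma_K^2s]$, and on this event $\tau_J>s$. This proves (i).

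Optional stopping of $X$ gives $\P_x(X_{\tau_J}=\beta)=(x-\alpha)/|J|$. By (i) and Markov's inequality, $\P_x(\tau_J>h)\le(x-\alpha)/(2|J|)$. Hence $\P_x(X_\rho=\beta)\ge(x-\alpha)/(2|J|)$, and (ii) follows because $D_\rho\ge\e^{-\overline r_Kh}$.
\end{proof}

\section{Time increments of the value function}\label{sec:inc}

Given $h\in(0,T)$, define the continuous function
\[
w(t,x)=v(t,x)-v(t+h,x),\qquad(t,x)\in[0,T-h]\times\cI.
\]
Clearly $0\le w\le u$. Subtracting the equality in \eqref{eq:mart} at time $t+h$ from the inequality at time $t$, we obtain
\begin{equation}\label{eq:w}
w(t,x)\ge\E_x\big[D_\rho w(t+\rho,X_\rho)\big]\qquad\text{for stopping times $\rho\le\tau_*^{t+h}$.}
\end{equation}

\begin{lemma}\label{lem:pos}
If $t+h<c(x)$, then $w(t,x)>0$.
\end{lemma}

\begin{proof}
We have $w(c(x)-h,x)=u(c(x)-h,x)>0$, so $w(s,x)>0$ for some $s\in(t,c(x)-h)$. Choose $J\ni x$ on which $w(s,\cdot)>0$ and $c>s+h$. Then $\rho=\tau_J\wedge(s-t)\le\tau_*^{t+h}$. By \eqref{eq:w} and Lemma \ref{lem:ruin}(i),
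\[
w(t,x)\ge\E_x\big[D_{s-t}\,w(s,X_{s-t})\ind_{\{\tau_J>s-t\}}\big]>0.\qedhere
\]
\end{proof}

\section{Continuity of the boundary}\label{sec:cont}

\begin{theorem}\label{thm:main}
Let $\mu\le0$ on an interval $(a,b)\subseteq\cI$. Then $c$ is continuous at every point of $(a,b)$ at which $g$ is differentiable.
\end{theorem}

The hypothesis $(a,b)\subset\Lambda^0_-$ of \cite[Thm.~5.2]{DeA22} says that $\mu\le0$ on $(a,b)$ and that $\mu$ charges every open subinterval. Since $g\in C^{1,\alpha}([a,b])$ is also assumed there, that theorem is a special case of Theorem \ref{thm:main}.

We need two lemmas. The first excludes jumps and requires no sign condition on $\mu$. The second excludes oscillations.

\begin{lemma}\label{lem:jump}
If $g$ is differentiable at $x_0\in\cI$, then
\[
\liminf_{x\downarrow x_0}c(x)\le c(x_0)\qquad\text{and}\qquad\liminf_{x\uparrow x_0}c(x)\le c(x_0).
\]
\end{lemma}

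\begin{proof}
By the symmetry $x\mapsto-x$ it suffices to prove the first inequality. Set $t=c(x_0)$. If the inequality fails, there are $h,\delta>0$ such that
\begin{equation}\label{eq:wall}
c(x)>t+3h\qquad\text{for all $x\in(x_0,x_0+\delta]$.}
\end{equation}
In particular $t+3h<T$. Reducing $\delta$, we may assume that $K=[x_0-\delta,x_0+\delta]\subset\cI$ and $8\delta^2\le\underline\sigma_K^2h$. Then Lemma \ref{lem:ruin}(ii) applies to every $J\subset K$, with the same $\gamma$. We keep $h$ and $\delta$ fixed and estimate $u(t+h,x_0+\eps)$ for $\eps\in(0,\delta)$.
\smallskip

{\bf Step 1}. ({\em Lower bound}). Take $J=(x_0,x_0+\delta)$ and $\rho=\tau_J\wedge h$. By \eqref{eq:wall} we have $\rho\le\tau_*^{t+2h}$, so \eqref{eq:w} holds at $(t+h,x_0+\eps)$. Lemma \ref{lem:ruin}(ii) gives
\begin{equation}\label{eq:low}
u(t+h,x_0+\eps)\ge w(t+h,x_0+\eps)\ge\frac{\gamma m}{\delta}\,\eps,\qquad m=\min_{s\in[t+h,t+2h]}w(s,x_0+\delta).
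\end{equation}
The constant $m$ does not depend on $\eps$, and $m>0$ by \eqref{eq:wall} and Lemma \ref{lem:pos}.
\smallskip

{\bf Step 2}. ({\em Upper bound}). Now take $J=(x_0-\eps,x_0+\eps)$ and $\rho=\tau_J\wedge h$. We have $|X_\rho-x_0|\le\eps$ and $\E_{x_0}[X_\rho]=x_0$, so differentiability of $g$ at $x_0$ gives $\E_{x_0}[g(X_\rho)]=g(x_0)+o(\eps)$ as $\eps\downarrow0$. Moreover, $\E_{x_0}[1-D_\rho]\le\overline r_K\E_{x_0}[\rho]=O(\eps^2)$ by Lemma \ref{lem:ruin}(i). Using \eqref{eq:mart}, and then Lemma \ref{lem:ruin}(ii) together with the monotonicity of $u$ in time, we find
\begin{align*}
g(x_0)=v(t,x_0)&\ge\E_{x_0}\big[D_\rho g(X_\rho)\big]+\E_{x_0}\big[D_\rho u(t+\rho,X_\rho)\big]\\
&\ge g(x_0)+o(\eps)+\tfrac\gamma2\,u(t+h,x_0+\eps).
\end{align*}
Thus $u(t+h,x_0+\eps)=o(\eps)$, which contradicts \eqref{eq:low}.
\end{proof}

\begin{lemma}\label{lem:qc}
If $\mu\le0$ on $(a,b)$ and $a<x_1<x<x_2<b$, then $c(x)\le c(x_1)\vee c(x_2)$.
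\end{lemma}

\begin{proof}
For $t=c(x_1)\vee c(x_2)$ we have $\tau_*^t\le\tau_{(x_1,x_2)}$ under $\P_x$. As $\tau_*^t$ is optimal, \eqref{eq:IT} gives $v(t,x)\le g(x)$, that is, $c(x)\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be differentiable at $x_0\in(a,b)$ and let $\eta>0$. Lemma \ref{lem:jump} provides points $x_1<x_0<x_2$ of $(a,b)$ with $c(x_1)\vee c(x_2)<c(x_0)+\eta$. By Lemma \ref{lem:qc}, $c<c(x_0)+\eta$ on all of $(x_1,x_2)$. So $c$ is upper semi-continuous at $x_0$, and we already know that it is lower semi-continuous.
\end{proof}

It remains to read the theorem in the time parametrisation, as in \cite[Cor.~5.5]{DeA22}. To keep the paper self-contained, we also prove that $c$ can be inverted.

\begin{corollary}\label{cor:mon}
Let $g$ be differentiable on $(a,b)$, let $\mu\le0$ there, and let $\mu(J)<0$ whenever $\overline J\subset(a,b)$. Then there are $a\le a_*\le b_*\le b$ such that $c$ is strictly decreasing on $(a,a_*)$, zero on $(a_*,b_*)$ and strictly increasing on $(b_*,b)$.

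Set $\bar c=\inf_{(a,b)}c$, and let $b_1$ and $b_2$ be the inverses of the decreasing and the increasing branch, with $b_1(\bar c)=a_*$ and $b_2(\bar c)=b_*$. Then $b_1$ is continuous and strictly decreasing on $[\bar c,c(a+))$, and $b_2$ is continuous and strictly increasing on $[\bar c,c(b-))$.
\end{corollary}

\begin{proof}
{\bf Step 1}. ({\em $c$ is not a positive constant on any interval}). Suppose that $c=\hat c>0$ on some $\overline J\subset(a,b)$. Take $t\in[0,\hat c)$ and put $\rho_n=\tau_J\wedge n(\hat c-t)$. Since $\rho_1\le\tau_*^t$, \eqref{eq:mart} and monotonicity in time give
\[
v(t,x)\le\E_x\big[D_{\rho_n}v(t,X_{\rho_n})\big],\qquad x\in\overline J,
\]
for $n=1$. The Markov property extends this to all $n$ by induction. Letting $n\to\infty$ and then $t\uparrow\hat c$, we obtain $g(x)\le\E_x[D_{\tau_J}g(X_{\tau_J})]$.

On the other hand, \eqref{eq:IT} extends to $\rho=\tau_J$ by bounded and monotone convergence. For $x,z\in J$, Tanaka's formula gives $\E_x[L^z_{\tau_J}]=\E_x|X_{\tau_J}-z|-|x-z|>0$. As $\mu(J)<0$, it follows that $\E_x[A_{\tau_J}]<0$. The inequality in \eqref{eq:IT} is therefore strict for $\rho=\tau_J$, a contradiction.
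\smallskip

{\bf Step 2}. ({\em Inversion}). Let $x_*\in[a,b]$ be a limit point of a minimising sequence for $c$ in $(a,b)$. By Lemma \ref{lem:qc}, $c$ is non-increasing on $(a,x_*)$ and non-decreasing on $(x_*,b)$, and its zeros in $(a,b)$ form an interval. Let $a_*,b_*$ be the endpoints of that interval, or $a_*=b_*=x_*$ if it is empty. By Step 1 the monotonicity is strict on $(a,a_*)$ and on $(b_*,b)$. By Theorem \ref{thm:main} these two branches are continuous, with ranges $(\bar c,c(a+))$ and $(\bar c,c(b-))$. The claims about their inverses follow.
\end{proof}

\begin{example}[American put]
{\rm
Let $Y$ be the stock price in the Black--Scholes model with interest rate $r>0$, and let $k$ be the strike. The put fits Section \ref{sec:set} with $X=S(Y)$ and $g=(k-S^{-1})^+$, where $S$ is the smooth scale function of $Y$. It is classical that the value is continuous and that, for $t<T$, exercise is optimal exactly when $Y_t\le\hat b(t)$, with $\hat b$ non-decreasing and $0<\hat b(t)<k$ (see \cite[Sec.~25.2]{PS}).

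Suppose that $\hat b(s)=\hat b(t)=y_0$ for some $s<t<T$. Then $c(S(y_0))\le s$, while $c(S(y))>t$ for every $y>y_0$. Since $g$ is smooth at $S(y_0)$, this contradicts Lemma \ref{lem:jump}. Hence $\hat b$ is strictly increasing.
}
\end{example}

\end{document}
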